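\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}

\begin{document}

\title[Shifted Hankel determinants of $q$-metallic numbers]
{Shifted Hankel determinants of $q$-deformed metallic numbers,
quasi-polynomials,\\ and the Han--Pedon conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hankel determinants, $q$-analogues, metallic numbers,
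continued fractions, quasi-polynomials.}
\subjclass[2020]{Primary: 05A30, 11A55. Secondary: 11C20, 41A21.}

\begin{abstract}
The $q$-deformation of the $n$-th metallic number is a power series whose
Hankel determinants of shift $\ell\leq n+2$ form periodic sequences.
We treat all the remaining shifts. The determinants are quasi-polynomials of
degree $\lfloor(\ell-n-1)^2/4\rfloor$, and we find their exact degree on every
residue class. This proves the quasi-polynomiality and unboundedness
conjectures of Han and Pedon. We also show that the series is determined by its
first $2n+2$ Hankel sequences, but not by the first $2n+1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

This paper is about the Hankel determinants of the $q$-deformed metallic
numbers. Ovsienko and Pedon~\cite{OP} discovered that, for small shifts, these
determinants are periodic and take only the values $-1,0,1$. For large shifts
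the periodicity breaks down. Our aim is to describe what replaces it, for every
metallic number and every shift.

The continued fraction of a shifted series becomes complicated very quickly, so
we do not compute it. We work with a single continued fraction, whose
remainders can be written in closed form, and express all the higher shifts
through it.

\subsection{Hankel determinants: classical examples}

The {\it Hankel determinants} of a power series $F=\sum_{i\geq0}F_iq^i$ are
$$
\D^{(\ell)}_j(F)=\det\left(F_{\ell+a+b}\right)_{0\leq a,b<j},
\qquad \ell,j\geq0,
$$
with $\D_0^{(\ell)}(F)=1$. We call $\ell$ the {\it shift}.
For the Catalan numbers one has~\cite{DV}
$$
\D_j^{(\ell)}=\prod_{1\leq a\leq b\leq\ell-1}\frac{2j+a+b}{a+b},
$$
a polynomial in $j$. For the Motzkin numbers, the shifts $0$ and $1$ give
periodic sequences~\cite{Aig}, and the shift $2$ gives
$1,2,2,3,4,4,5,6,6,\ldots$ The last sequence is a {\it quasi-polynomial}: it is
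polynomial on each residue class modulo some period, here~$3$.

\subsection{$q$-metallic numbers: known results and conjectures}

Throughout the paper $n\geq1$ is fixed, and
$$
N:=2n(n+1),\qquad [n]_q:=1+q+\cdots+q^{n-1}.
$$
The $n$-th {\it metallic number} is $y_n=\frac{n+\sqrt{n^2+4}}{2}$. Its
$q$-deformation in the sense of Morier-Genoud and Ovsienko~\cite{MGO} is the
series $\Phi=[y_n]_q=\sum_{i\geq 0}\varphi_iq^i\in\Z[[q]]$ characterized by
\begin{equation}
\label{FunEq}
q\,\Phi^2+\bigl((1+q^n)(1-q)-q[n]_q\bigr)\Phi=1;
\end{equation}
see~\cite{OP}. We write $\D_j^{(\ell)}$ for $\D_j^{(\ell)}(\Phi)$. The cases
$n=1$ and $n=2$ are the golden and the silver ratio.

Ovsienko and Pedon conjectured that for $0\leq\ell\leq n+1$ the sequence
$\D^{(\ell)}$ takes values in $\{-1,0,1\}$, satisfies
$\D^{(\ell)}_{j+N}=(-1)^n\D^{(\ell)}_j$, and obeys a Gale--Robinson recurrence.
They proved this for $n=1,2$, and Han and Pedon~\cite{HP1} proved it for
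all~$n$. In~\cite{HP2}, Han and Pedon showed that $\D^{(n+2)}$ has the same
(anti)periodicity, with values in $\{0,\pm1,\pm2\}$. For the shifts
$\ell\geq n+3$ they made two conjectures.
\begin{itemize}
\item {\it Unboundedness} \cite[Conjecture~E(2)]{HP1}: the sequence
$\D^{(\ell)}$ is unbounded.
\item {\it Quasi-polynomiality} \cite[Conjecture~C]{HP2}: the sequence
$\D^{(\ell)}$ is given by integer-valued polynomials on the residue classes
modulo $N$ if $n$ is even, and modulo $2N$ if $n$ is odd.
\end{itemize}
Han and Yang~\cite{HY} recently gave a second proof of the result on
$\D^{(n+2)}$, and proved unboundedness for $\ell=n+3$ and $n\geq2$. To our
knowledge, both conjectures were open for all $\ell\geq n+4$.

\subsection{Quasi-polynomials}

Our first result proves the quasi-polynomiality conjecture and adds a
reciprocity law.

\begin{thm}
\label{QuasiThm}
Let $\ell\geq n+1$.
\begin{enumerate}
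\item For every $j\in\Z$ there is an integer-valued polynomial
$\Pi_j^{(\ell)}$ such that
$$
\D^{(\ell)}_{j+Nt}=(-1)^{nt}\,\Pi^{(\ell)}_j(t)
\qquad\text{for all $t\in\Z$ with $j+Nt\geq0$.}
$$
\item Extend the sequence to $j<0$ by $\D_j^{(\ell)}:=\Pi_j^{(\ell)}(0)$. Then
$\D_j^{(\ell)}=0$ for $-\ell<j<0$, and
$$
\D^{(\ell)}_{-\ell-j}=(-1)^{\binom{\ell+1}{2}}\,\D^{(\ell)}_j
\qquad\text{for all $j\in\Z$.}
$$
\end{enumerate}
\end{thm}

\subsection{The exact degrees}

Theorem~\ref{QuasiThm} does not imply unboundedness, since the polynomials
could be constant. We determine the degree of each of them. The answer involves
a set $\cS\subset\Z$ and a function $\si:\R\to\{-1,0,1\}$.

Let $\Gamma$ be the group of isometries of $\R$ generated by $s\mapsto s+N$ and
$s\mapsto-n-1-s$. Let $\cS$ be the union of the $\Gamma$-orbits of the integers
$$
(n+1)(i-1),\qquad ni,\qquad (n+1)i-1,\qquad 1\leq i\leq n.
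$$
We shall see that $\cS$ describes the support of the sequence $\D^{(n+1)}$.
Let $\si$ be the $\Gamma$-invariant function that equals
$$
\begin{array}{cl}
1&\text{on }(-n-1,\,0),\\[2pt]
(-1)^i&\text{on }\bigl((n+1)i-1,\,(n+1)i\bigr),\quad 1\leq i\leq n-1,\\[2pt]
(-1)^{n+1}&\text{on }(n^2,\,n^2+n-1),
\end{array}
$$
and vanishes outside the $\Gamma$-images of these open intervals. Finally, put
$$
\kappa:=2n+1\quad\text{if }n\geq2,\qquad\qquad \kappa:=1\quad\text{if }n=1.
$$

\begin{ex}
For $n=1$, the set $\cS$ consists of the classes $0,1,2$ modulo~$4$, and
$\si=1$ on $(2,4)$. For $n=2$, it consists of the classes $0,2,3,4,5,6,7,9$
modulo~$12$. In this case $\si=-1$ on $(2,3)$, $(4,5)$, $(6,7)$, and $\si=1$ on
$(9,12)$.
\end{ex}

The following statement is the main result of the paper.

\begin{thm}
\label{DegThm}
Let $\ell=n+1+m$ with $m\geq0$, and let $j\in\Z$. Put
$$
p:=\frac m2-\operatorname{dist}\Bigl(j+\frac m2,\,\cS\Bigr)\in\Z,
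\qquad\qquad
\si:=\si\Bigl(j+\frac m2\Bigr).
$$
\begin{enumerate}
\item The polynomial $\Pi_j^{(\ell)}$ is zero if and only if either $p<0$, or
$p=0$ and $\si=1$.
\item In all other cases,
$$
\deg\Pi_j^{(\ell)}=
\begin{cases}
p(m-p)-1&\text{if $m$ is odd and $\si=(-1)^p$},\\
p(m-p)&\text{otherwise}.
\end{cases}
$$
\item If $p\geq0$ and $\si=0$, the leading coefficient of $\Pi_j^{(\ell)}$ is
$$
\pm(2\kappa)^{p(m-p)}\prod_{i=0}^{p-1}\frac{i!}{(m-p+i)!}.
$$
\end{enumerate}
\end{thm}

The unboundedness conjecture follows, with the exact order of growth. A second
threshold also appears, at $\ell=2n+3$.

\begin{cor}
\label{GrowthCor}
Let $\ell=n+1+m$ with $m\geq0$.
\begin{enumerate}
\item One has
$$
0<\limsup_{j\to\infty}\frac{|\D_j^{(\ell)}|}{j^{\lfloor m^2/4\rfloor}}<\infty.
$$
In particular, $\D^{(\ell)}$ is unbounded for every $\ell\geq n+3$.
\item If $\ell\leq2n+2$, then $\D^{(\ell)}$ has infinitely many zeros. If
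$\ell\geq2n+3$, then $|\D^{(\ell)}_j|\to\infty$ as $j\to\infty$.
\item For every fixed $d\geq1$, as $j\to\infty$,
$$
\D_j^{(n+1+2d)}=(-1)^{\binom d2}\prod_{i=0}^{d-1}\frac{i!}{(d+i)!}\,
\Bigl(\frac{\kappa j}{n(n+1)}\Bigr)^{d^2}\D^{(n+1)}_{j+d}+O\bigl(j^{d^2-1}\bigr).
$$
\end{enumerate}
\end{cor}

Thus the $\{-1,0,1\}$-sequence $\D^{(n+1)}$ remains visible in every second
shift, as the leading coefficient.

\subsection{Recovering the series}

It is proved in~\cite[Theorem~1.7]{OP} that the $q$-golden ratio is determined
by its first four Hankel sequences. The same question for the $q$-silver ratio
is left open there. We answer it for all $n$.

\begin{thm}
\label{RecThm}
The series $\Phi$ is the only power series with the Hankel sequences
$\D^{(0)},\ldots,\D^{(2n+1)}$. On the other hand, infinitely many series in
$\Z[[q]]$ have the Hankel sequences $\D^{(0)},\ldots,\D^{(2n)}$.
\end{thm}

So the answer for the silver ratio is negative: six sequences are needed.

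\medbreak
\noindent\textbf{Organization}.
In Section~\ref{CFSec} we describe the continued fraction of the
$(n+1)$-shifted series by means of a unit in a quadratic ring.

In Section~\ref{ChrSec} we reduce a Hankel determinant of shift $n+1+m$ to a
determinant of size~$m$.

Section~\ref{ProofSec} contains the proofs of Theorems~\ref{QuasiThm},
\ref{DegThm} and~\ref{RecThm}. They do not use the results
of~\cite{HP1,HP2,HY}.

Section~\ref{ExSec} gives examples for the golden and silver ratios.

\section{The continued fraction of a $q$-metallic number}
\label{CFSec}

In this section we write down all the remainders in the continued fraction of
the $(n+1)$-shifted series. The corresponding H-fraction, in the sense
of~\cite{Han}, was found in~\cite{HP1} by running an algorithm. What we need in
addition is the behavior of the remainders at a second point. The link between
periodic continued fractions and units goes back to Abel; see~\cite{Hon} for
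Hankel determinants in the setting of hyperelliptic curves.

We use the variable $x=1/q$. For Laurent series in $1/x$, the notation
$A\sim B$ means that $A$ and $B$ have the same leading term.

\subsection{Convergents and Hankel determinants}

Let $F=\sum_i\mu_ix^{-i-1}$ be a Laurent series in $1/x$, and put
$H_j=\det(\mu_{a+b})_{0\leq a,b<j}$. The next lemma is a known form of the
formula for H-fractions~\cite[Theorem~2.1]{Han}; see~\cite{HY} for its history.

\begin{lem}
\label{GramLem}
Let $0=s_0<s_1<\cdots$ be integers, and put $d_k=s_{k+1}-s_k$. Suppose that
$P_k,Q_k$ are polynomials, that $Q_k$ is monic of degree $s_k$, and that
$$
Q_kF-P_k\sim h_kx^{-s_{k+1}},\qquad h_k\neq0,
$$
for all $k\geq 0$. Then $H_j=0$ unless $j$ is one of the $s_k$, and
\begin{equation}
\label{HRec}
H_{s_{k+1}}=(-1)^{\binom{d_k}2}h_k^{d_k}\,H_{s_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $L(A)$ be the coefficient of $x^{-1}$ in $AF$. Then $H_j$ is the Gram
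determinant of the form $L(AB)$ on the polynomials of degree $<j$. We have
$L(x^aQ_k)=0$ for $0\leq a<s_{k+1}-1$, and $L(x^aQ_k)=h_k$ for $a=s_{k+1}-1$.
Hence $Q_k$ lies in the kernel of the form when $s_k<j<s_{k+1}$. The
polynomials $x^aQ_k$ with $0\leq a<d_k$ form a unitriangular basis, in which
the Gram matrix is block diagonal. The $k$-th block is antitriangular, with
$h_k$ on the antidiagonal.
\end{proof}

If $F$ is not a rational function, the convergents $P_k/Q_k$ of its continued
fraction always satisfy the hypothesis of the lemma.

\subsection{A quadratic ring and its unit}

Define $f$ by $\Phi=[n]_q+q^nf$. Equation~\eqref{FunEq} becomes
(cf.~\cite[Theorem~3.2]{OP})
\begin{equation}
\label{fEq}
f=\frac{x}{W+f},\qquad W:=x[n]_x+(x^n+1)(x-1).
\end{equation}
The polynomial $W$ is monic of degree $n+1$, and $W(0)=-1$. We have
$f\sim x^{-n}$ and $f=\sum_{i\geq0}\varphi_{n+1+i}\,x^{-i-1}$. The series $f$
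is not rational, since it is integral over $\Q[x]$ and is not a polynomial.

Consider the ring $\cR=\Z[x]\oplus\Z[x]f$. It has an involution
$r\mapsto\bar r$ over $\Z[x]$, given by $\bar f=-W-f$. Put $Y:=f-\bar f$. Then
$$
f\bar f=-x,\qquad \bar f\sim-x^{n+1},\qquad Y\sim x^{n+1}.
$$

Equation~\eqref{fEq} also has a solution $f^\circ=-x+O(x^2)$ in $\Z[[x]]$.
Sending $f$ to $f^\circ$ defines a homomorphism $r\mapsto r^\circ$ from $\cR$
to $\Z[[x]]$, the {\it expansion at~$0$}. We write $\bar r^\circ$ for
$(\bar r)^\circ$. Note that $\bar f^\circ(0)=1$ and $Y^\circ(0)=-1$. If
$r=Af+B$, then $A=(r^\circ-\bar r^\circ)/Y^\circ$ and $B=r^\circ-Af^\circ$.
Therefore,
\begin{equation}
\label{DivEq}
\text{if $x^i$ divides both $r^\circ$ and $\bar r^\circ$, then
$x^{-i}r\in\cR$.}
\end{equation}

Put $c:=x^2-x+1$ and $g:=f+x-1$. The identity $(x-1)W=cx^n+x^2-3x+1$ gives
\begin{equation}
\label{gEq}
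g+\bar g=-c\,[n]_x,\qquad g\bar g=-c\,x^n.
\end{equation}
Since $g^\circ=-1+O(x^2)$, it follows that $\bar g^\circ=x^n+O(x^{n+1})$.

\begin{lem}
\label{UnitLem}
The element $u:=x^{-2n}f^{2n}g^2/c$ belongs to $\cR$ and satisfies
$$
u\bar u=1,\qquad u\sim x^{-N},\qquad u^\circ=1+\kappa x+O(x^2).
$$
\end{lem}

\begin{proof}
By~\eqref{gEq}, $g^2/c=x^n-[n]_x\,g$ lies in $\cR$. Now $x^{2n}$ divides both
$(f^\circ)^{2n}$ and $(\bar g^\circ)^2/c$, so $u\in\cR$ by~\eqref{DivEq}. The
first two formulas follow from $f\bar f=-x$, from~\eqref{gEq}, and from
$g\sim x$. Finally, $u^\circ=(\bar f^\circ)^{-2n}(g^\circ)^2/c$. Here
$\bar f^\circ=1-x+\bar g^\circ$ is $1-x+O(x^2)$ if $n\geq2$, and is $1+O(x^2)$
if $n=1$.
\end{proof}

\subsection{The remainders}

Write $\cS=\{s_k\}_{k\in\Z}$ in increasing order, with $s_0=0$. Let $M$ be the
integer such that $s_{k+M}=s_k+N$. Note that $s_{-1}=-n-1$ and
$s_{-1-k}=-n-1-s_k$.

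\begin{prop}
\label{RemProp}
There are elements $r_k=Q_kf-P_k$ of $\cR$, with $P_k,Q_k\in\Z[x]$, and signs
$h_k=\pm1$, for $k\in\Z$, with the following properties.
\begin{enumerate}
\item[(a)] $r_k\sim h_kx^{-s_{k+1}}$ and $\bar r_k\sim-x^{s_k+n+1}$.
\item[(b)] $r_{k+M}=ur_k$ and $r_{-2-k}=-h_k\bar r_k$. Hence
$h_{k+M}=h_{-2-k}=h_k$.
\item[(c)] The numbers $\alpha_k:=r_k^\circ(0)$ and
$\beta_k:=\bar r_k^\circ(0)$ lie in $\{-1,0,1\}$, and $\alpha_k\beta_k$ is the
value of $\si$ on $(s_k,s_{k+1})$.
\item[(d)] $r_{k-1}\bar r_k-\bar r_{k-1}r_k=-h_{k-1}Y$. Equivalently,
$P_kQ_{k-1}-P_{k-1}Q_k=h_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that $r\in\cR$ has {\it type} $[s,s']$ if $r\sim\pm x^{-s'}$ and
$\bar r\sim\pm x^{s+n+1}$. Consider the following elements.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
r&\text{range}&\text{type}&r^\circ(0)&\bar r^\circ(0)\\ \hline
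1&&[-n-1,\,0]&1&1\\
f^i&1\leq i\leq n&[(n+1)(i-1),\,ni]&0&1\\
x^{-i}f^ig&2\leq i<n&[ni,\,(n+1)i-1]&(-1)^{i+1}&0\\
x^{-i}f^i([i]_xf-1)&1\leq i<n&[(n+1)i-1,\,(n+1)i]&(-1)^{i+1}&-1\\
\rho:=x^{-n}f^ng&\text{if }n\geq2&[n^2,\,n^2+n-1]&(-1)^{n+1}&1
\end{array}
$$
They belong to $\cR$ by~\eqref{DivEq}, and the last two columns are as stated.
Both facts follow from $f^\circ=-x+O(x^2)$, $\bar g^\circ=x^n+O(x^{n+1})$, and
$$
[i]_x\bar f-1=[i]_x(1-x+\bar g)-1=-x^i+[i]_x\,\bar g.
$$
The types are read off from $f\sim x^{-n}$, $g\sim x$ and
$\bar f\sim\bar g\sim-x^{n+1}$.

The intervals in the table tile $[-n-1,\,n^2+n-1]$. If $r$ has type $[s,s']$,
then $ur$ has type $[s+N,s'+N]$ and $\bar r$ has type $[-n-1-s',-n-1-s]$. So
the operations $r\mapsto ur$ and $r\mapsto\bar r$ lift the action of $\Gamma$.
A fundamental domain of $\Gamma$ is the segment joining the midpoints of
$[-n-1,0]$ and $[n^2,n^2+n-1]$. Hence the $\Gamma$-images of the intervals in
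the table tile $\R$, and they are exactly the intervals $[s_k,s_{k+1}]$.

Only the first and the last row of the table have a nontrivial stabilizer in
$\Gamma$. The stabilizer fixes the corresponding element up to sign. Indeed,
$\bar1=1$, while $u=\rho^2/c$ and $\rho\bar\rho=(-1)^{n+1}c$ give
$u\bar\rho=(-1)^{n+1}\rho$. We thus obtain one element of each type
$[s_k,s_{k+1}]$, up to sign, and we choose the sign so that (a) holds. Then (b)
follows by comparing leading terms, and (c) follows from the table since
$u^\circ(0)=1$.

For (d), observe that
$r_{k-1}\bar r_k-\bar r_{k-1}r_k=(P_{k-1}Q_k-P_kQ_{k-1})Y$. By (a), the
left-hand side is $\sim-h_{k-1}x^{n+1}$. So the polynomial factor is the
constant $-h_{k-1}$.
\end{proof}

We have $Q_k=(r_k-\bar r_k)/Y$. Consequently, $Q_k$ is monic of degree $s_k$
for $k\geq0$, and
\begin{equation}
\label{QEq}
Q_{-1}=0,\qquad Q_{-2-k}=h_kQ_k,\qquad
Q_{k+Mt}=\frac{u^tr_k-u^{-t}\bar r_k}{Y}\quad(t\in\Z).
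\end{equation}
Lemma~\ref{GramLem} therefore applies to $F=f$, for which $H_j=\D_j^{(n+1)}$.
We define $H_s=\pm1$ for all $s\in\cS$ by using~\eqref{HRec} for all $k\in\Z$.

\begin{lem}
\label{SignLem}
For $s\in\cS$ one has $H_{-n-1-s}=(-1)^{\binom{n+2}2}H_s$ and
$H_{s+N}=(-1)^nH_s$.
\end{lem}

\begin{proof}
The sign $\theta_k=(-1)^{\binom{d_k}2}h_k^{d_k}$ depends only on the
$\Gamma$-orbit of $[s_k,s_{k+1}]$. Hence $H_{-n-1-s}=\theta_{-1}H_s$. Since
$r_{-1}=-1$ and $d_{-1}=n+1$, we have $\theta_{-1}=(-1)^{\binom{n+2}2}$.

Next, $H_{s+N}/H_s$ is the product of the $\theta_k$ over a period. These signs
cancel in pairs, except for $\theta_{-1}$ and, when $n\geq2$, the sign attached
to $\rho$. For $\rho$ we have $d_k=n-1$ and $h_k=(-1)^n$, so this sign is
$(-1)^{\binom{n-1}2}$. It remains to note that
$\binom{n+2}2+\binom{n-1}2=n^2+2$.
\end{proof}

\section{A Christoffel formula for H-fractions}
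\label{ChrSec}

When no $H_j$ vanishes, Christoffel's formula expresses shifted Hankel
determinants through orthogonal polynomials; see~\cite{Kra}. Linear recurrences
for such determinants were obtained in~\cite{CK,Kra} for J-fractions with
eventually constant coefficients. Han and Yang~\cite{HY} treated general
H-fractions and the shifts $1$ and~$2$. In this section we give a formula that
allows both vanishing $H_j$ and an arbitrary shift.

\subsection{Determinants attached to two series}

Let $A,B$ be power series in $x$ over a field, and let $a,b\geq0$. Denote by
$D_{a,b}(A,B)$ the determinant of size $a+b$ whose columns are the coefficient
vectors, modulo $x^{a+b}$, of
$$
A,\ xA,\ \ldots,\ x^{a-1}A,\quad B,\ xB,\ \ldots,\ x^{b-1}B.
$$
Clearly $D_{a,b}(A,B)=(-1)^{ab}D_{b,a}(B,A)$.

\begin{lem}
\label{DLem}
The following identities hold.
\begin{enumerate}
\item[(a)] $D_{a,b}(CA,CB)=C(0)^{a+b}D_{a,b}(A,B)$ for every power series $C$.
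\item[(b)] $D_{a,b}(A,B+CA)=D_{a,b}(A,B)$ if $C$ is a polynomial of degree
$\leq a-b$.
\item[(c)] $D_{a,b}\bigl(A(\lambda x),B(\lambda x)\bigr)
=\lambda^{ab}D_{a,b}(A,B)$ for $\lambda\neq0$.
\item[(d)] $D_{a,b}\bigl(A(\tilde x),(1+\e x)^{a-b}B(\tilde x)\bigr)
=D_{a,b}(A,B)$, where $\tilde x=x/(1+\e x)$.
\item[(e)] $D_{a,b}(e^{-x},e^x)=2^{ab}\prod_{i=0}^{a-1}i!/(b+i)!$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a), (b), (c) are row and column operations. For (d), the map
$C\mapsto(1+\e x)^{a-1}C(\tilde x)$ is unitriangular modulo $x^{a+b}$. It sends
the columns to
$$
x^i(1+\e x)^{a-1-i}A(\tilde x)
\qquad\text{and}\qquad
x^i(1+\e x)^{b-1-i}\cdot(1+\e x)^{a-b}B(\tilde x).
$$
The polynomials $x^i(1+\e x)^{a-1-i}$ form a unitriangular basis of the
polynomials of degree $<a$, and likewise for $b$. This gives (d). For (e), the
coefficient of $x^\nu$ in $x^ie^{\lambda x}$ is
$\frac1{\nu!}\partial_\lambda^i\lambda^\nu$, so the determinant is a confluent
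Vandermonde determinant divided by $\prod_{\nu<a+b}\nu!$.
\end{proof}

\subsection{Reduction to a determinant of fixed size}

\begin{prop}
\label{ChrProp}
Let $j,m\geq0$, and let $s_k$ be a point of $\cS$ nearest to $j+m/2$. Put
$a=s_k-j$ and $b=j+m-s_k$. If $a<0$ or $b<0$, then $\D_j^{(n+1+m)}=0$.
Otherwise,
\begin{equation}
\label{ChrEq}
\D_j^{(n+1+m)}=(-1)^{jm+\binom a2}\,h_{k-1}^{a}\,H_{s_k}\,D_{a,b}(Q_{k-1},Q_k).
\end{equation}
\end{prop}

\begin{proof}
Let $L(A)$ be the coefficient of $x^{-1}$ in $Af$, so that the determinant in
question is $\det\bigl(L(x^{m+i+i'})\bigr)_{0\leq i,i'<j}$. If $a<0$ or $b<0$,
then $s_\nu<j\leq j+m<s_{\nu+1}$ for some $\nu\geq0$. The coefficient vector of
$Q_\nu$ then lies in the kernel of the matrix.

Now let $a,b\geq0$, and write $s=s_k$. If $k=0$, then $j=a=0$ and both sides
of~\eqref{ChrEq} equal $1$. Assume $k\geq1$. The choice of $k$ means that
\begin{equation}
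\label{NearEq}
s_{k-1}+s\leq2j+m\leq s+s_{k+1}.
\end{equation}
Let $L'(A)$ be the coefficient of $x^{-1}$ in $AP_k/Q_k$. Since
$f-P_k/Q_k=O(x^{-s-s_{k+1}})$, the functionals $L$ and $L'$ agree in degrees
$\leq s+s_{k+1}-2$. So both $\D_j^{(n+1+m)}$ and $H_s$ can be computed
with~$L'$. The functional $L'$ vanishes on the multiples of $Q_k$. By
Proposition~\ref{RemProp}(d), $Q_{k-1}P_k/Q_k=P_{k-1}+h_{k-1}/Q_k$, and hence
\begin{equation}
\label{LEq}
L'(x^iQ_{k-1})=0\quad(0\leq i<s-1),\qquad L'(x^{s-1}Q_{k-1})=h_{k-1}.
\end{equation}

On the space of polynomials of degree $<j+m$, consider the two linear maps
\begin{align*}
\Lambda(A)&=\bigl(A\bmod x^m;\ L'(A),L'(xA),\ldots,L'(x^{j-1}A)\bigr),\\
\Lambda'(A)&=\bigl(L'(A),L'(xA),\ldots,L'(x^{s-1}A);\
\text{the quotient of $A$ by $Q_k$}\bigr),
\end{align*}
with values in $\Q^{j+m}$. In the monomial basis they are block triangular,
with $\det\Lambda=\D_j^{(n+1+m)}$ and $\det\Lambda'=H_s$.

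Since $H_s\neq0$, there are polynomials $e_0,\ldots,e_{j-1}$ of degree $<s$
with $L'(x^ie_{i'})=\delta_{ii'}$ for $0\leq i<s$. Consider the family
$$
\mathcal B=\bigl(e_0,\ldots,e_{j-1},\ Q_{k-1},\ldots,x^{a-1}Q_{k-1},\
Q_k,\ldots,x^{b-1}Q_k\bigr).
$$
By~\eqref{NearEq}, all its members have degree $<j+m$. By~\eqref{LEq}, the
matrix $\Lambda'(\mathcal B)$ has determinant $(-1)^{\binom a2}h_{k-1}^a$.
Again by~\eqref{LEq}, the last $j$ rows of $\Lambda(\mathcal B)$ consist of an
identity matrix followed by zeros. So its determinant is
$(-1)^{jm}D_{a,b}(Q_{k-1},Q_k)$. The ratio of these two determinants is
$\det\Lambda/\det\Lambda'$, which gives~\eqref{ChrEq}.
\end{proof}

\subsection{A lemma on hyperbolic functions}

The leading coefficients of our polynomials will be determinants built from
$\sinh$ and $\cosh$. The next lemma tells when they vanish. Its proof is the
classical positivity argument for Pad\'e approximants of Stieltjes series.

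\begin{lem}
\label{HypLem}
Let $I,J$ be finite sets of nonnegative integers, with $0\in J$. Assume that
each of them contains $i-2$ whenever it contains $i\geq2$, and put
$m=|I|+|J|$. The series
$$
z^i\sinh z\quad(i\in I),\qquad z^i\cosh z\quad(i\in J)
$$
are linearly independent modulo $z^m$ if and only if exactly $\lceil m/2\rceil$
of them are even.
\end{lem}

\begin{proof}
The condition is necessary, because the even series modulo $z^m$ form a space
of dimension $\lceil m/2\rceil$, and the odd ones a space of dimension
$\lfloor m/2\rfloor$. Assume that it holds. We may then treat the odd and the
even series separately.

Put $w=z^2$, and view $\mathsf s=z^{-1}\sinh z$ and $\mathsf c=\cosh z$ as
series in $w$. A relation among the odd series has the form
\begin{equation}
\label{PadeEq}
A(w)\,\mathsf s+B(w)\,\mathsf c=O(w^{a+b}),\qquad\deg A<a,\quad\deg B<b.
\end{equation}
A relation among the even series has the form
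$wA\mathsf s+B\mathsf c=O(w^{a+b})$, with the same degree bounds and $b\geq1$.
This forces $B(0)=0$, and division by $w$ gives~\eqref{PadeEq} with $b-1$ in
place of $b$. So it suffices to show that~\eqref{PadeEq} implies $A=B=0$.

Recall the expansions
$$
\frac{\mathsf s}{\mathsf c}=\sum_{i\geq1}\frac{2}{w+(i-\frac12)^2\pi^2},
\qquad
\frac{\mathsf c}{\mathsf s}=1+\sum_{i\geq1}\frac{2w}{w+i^2\pi^2}.
$$
In both cases the coefficient of $w^\nu$, for $\nu\geq1$, is
$\gamma_\nu=\pm(-1)^\nu\sum_i\omega_i\lambda_i^\nu$. Here the sign $\pm$ is
fixed, $\omega_i>0$, and the $\lambda_i$ are infinitely many distinct positive
numbers. Suppose that $a\leq b$. The coefficients of $w^b,\ldots,w^{a+b-1}$ in
$A\mathsf s/\mathsf c$ vanish. This is a linear system for $A$ with matrix
$(\gamma_{b+i-i'})_{0\leq i,i'<a}$, in which all indices are $\geq1$. After
reversing the columns and changing signs of rows and columns, it becomes a
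positive definite Hankel matrix. Hence $A=0$, and then $B=0$. If $a>b$, argue
in the same way with $B\mathsf c/\mathsf s$.
\end{proof}

\section{Hankel determinants of all higher shifts}
\label{ProofSec}

In this section we prove the results stated in the introduction. In the first
three subsections, $\ell=n+1+m$ is fixed, $\Pi_j$ stands for $\Pi_j^{(\ell)}$,
and elements of $\cR$ are replaced by their expansions at~$0$. We drop the
symbol~${}^\circ$.

\subsection{Quasi-polynomiality. Proof of Theorem~\ref{QuasiThm}}

(1) Let $j\in\Z$, and choose $k,a,b$ as in Proposition~\ref{ChrProp}. Replacing
$j$ by $j+Nt$ replaces $k$ by $k+Mt$ and leaves $a,b$ unchanged. If $a<0$ or
$b<0$, take $\Pi_j=0$. Otherwise, let $t$ be an indeterminate. Since $u(0)=1$,
the series
$$
E_i:=u^tr_i-u^{-t}\bar r_i,\qquad u^{\pm t}=\exp(\pm t\log u),
$$
have coefficients in $\Q[t]$. Define the polynomial
\begin{equation}
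\label{PiEq}
\Pi_j(t):=(-1)^{(j+1)m+\binom a2}\,h_{k-1}^a\,H_{s_k}\,D_{a,b}(E_{k-1},E_k).
\end{equation}
Recall that $N$ is even and $Y(0)=-1$. Formulas~\eqref{QEq} and~\eqref{ChrEq},
together with Lemmas~\ref{SignLem} and~\ref{DLem}(a), give
$\D^{(\ell)}_{j+Nt}=(-1)^{nt}\Pi_j(t)$ whenever $j+Nt\geq0$. A polynomial with
integer values at all large integers is integer-valued. This proves Part~(1).

Setting $t=0$ in~\eqref{PiEq} shows that Proposition~\ref{ChrProp} holds for
the extended sequence, for all $j\in\Z$.

\smallskip
(2) The map $j\mapsto-\ell-j$ reflects the point $j+m/2$ by $s\mapsto-n-1-s$.
It replaces $(k,a,b)$ by $(-1-k,b,a)$, so we may assume $a,b\geq0$.
In~\eqref{ChrEq}, the pair $(Q_{k-1},Q_k)$ becomes $(h_kQ_k,h_{k-1}Q_{k-1})$,
and $h_{k-1}$ becomes $h_k$. By Lemma~\ref{SignLem}, the right-hand side is
multiplied by $-1$ to the power
$$
\ell m+\binom a2+\binom b2+ab+\binom{n+2}2
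=\ell m+\binom m2+\binom{n+2}2\equiv\binom{\ell+1}2\pmod2.
$$
This is the reciprocity law.

To prove the vanishing, we may now assume $-\ell/2\leq j<0$. Then we can take
$k\geq0$. If $a,b\geq0$, then $m\geq a\geq1$. By~\eqref{NearEq}, all the
columns of $D_{a,b}(Q_{k-1},Q_k)$ come from polynomials of degree less than
$j+m\leq m-1$. Hence its last row is zero.

Theorem~\ref{QuasiThm} is proved.

\subsection{The degrees. Proof of Theorem~\ref{DegThm}}

Keep the notation $k,a,b$. We have $p=\min(a,b)$, so $\Pi_j=0$ if $p<0$. Assume
$p\geq0$, and put
$$
p':=m-p=\max(a,b),\qquad\delta:=p'-p.
$$
The point $j+m/2$ lies in $(s_k,s_{k+1})$ if $b>a$, lies in $(s_{k-1},s_k)$ if
$a>b$, and equals $s_k$ if $a=b$. Let $(r,r_*)$ be $(r_k,r_{k-1})$ in the first
case, and $(r_{k-1},r_k)$ in the other two. Use the notation $E,\alpha,\beta$
and $E_*,\alpha_*,\beta_*$ accordingly. By~\eqref{PiEq} and
Proposition~\ref{RemProp},
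$$
\Pi_j=\pm D_{p',p}(E,E_*),\qquad r\bar r_*-\bar rr_*=\pm Y,\qquad
\alpha\beta_*-\beta\alpha_*=\pm1.
$$
Moreover, $\si=\alpha\beta$ if $\delta>0$, and $\si=0$ if $\delta=0$.

\smallskip
(a) {\it The case $\si=0$.} Substitute $x=z/(\kappa t)$. By
Lemma~\ref{UnitLem}, $u^{\pm t}$ becomes $e^{\pm z}+O(1/t)$, coefficient by
coefficient in $z$. Lemma~\ref{DLem}(c) gives
\begin{equation}
\label{LimEq}
D_{p',p}(E,E_*)=(\kappa t)^{pp'}\Bigl(
D_{p',p}\bigl(\alpha e^z-\beta e^{-z},\,\alpha_*e^z-\beta_*e^{-z}\bigr)
+O(1/t)\Bigr).
\end{equation}
If $\delta=0$, the determinant on the right equals
$(\alpha\beta_*-\beta\alpha_*)^pD_{p,p}(e^{-z},e^z)$. If $\delta>0$, then one
of $\alpha,\beta$ is zero, and Lemma~\ref{DLem}(b) reduces the determinant to
$\pm D_{p',p}(e^{\pm z},e^{\mp z})$. In both cases, Lemma~\ref{DLem}(e) shows
that $\Pi_j$ has degree $pp'$ and the leading coefficient stated in Part~(3).

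\smallskip
(b) {\it The case $\si=\pm1$, $p=0$.} Here $m=\delta\geq1$ and
$\Pi_j=\pm(\alpha-\beta)^m$. This is $0$ if $\si=1$, and $\pm2^m$ if $\si=-1$.

\smallskip
(c) {\it The case $\si=\pm1$, $p\geq1$: two terms of the expansion.} Now
$\delta\geq1$, and $r,\bar r$ are units of $\Z[[x]]$. Write
$$
r=\alpha Ce^{\psi},\qquad\bar r=\beta Ce^{-\psi},\qquad
\frac{r_*}{r}=U+V,\qquad\frac{\bar r_*}{\bar r}=U-V,
$$
with $C,\psi,U,V\in\Q[[x]]$, $C(0)=1$ and $\psi(0)=0$. The series
$2V=\pm Y/(r\bar r)$ is a unit of $\Z[[x]]$. Hence
$$
2V=\pm\bigl(1+vx+O(x^2)\bigr)\qquad\text{with }v\in\Z.
$$
Put $T_1=\sinh$, $T_{-1}=\cosh$ and $\xi=t\log u+\psi$. Then
$$
E=2\alpha C\,T_\si(\xi),\qquad
E_*=2\alpha C\bigl(U\,T_\si(\xi)+V\,T_{-\si}(\xi)\bigr),
$$
and Lemma~\ref{DLem}(a) gives
$$
\Pi_j=\pm2^mD_{p',p}\bigl(T_\si(\xi),\ U\,T_\si(\xi)+V\,T_{-\si}(\xi)\bigr).
$$
Since $\delta\geq1$, Lemma~\ref{DLem}(b) allows us to remove the constant and
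linear terms of $U$. So we may assume $U=O(x^2)$.

Write $\log u=\kappa x+\lambda x^2+O(x^3)$, and apply Lemma~\ref{DLem}(d) with
$\e=\lambda/\kappa$. This choice of $\e$ removes the quadratic term:
$\log u(\tilde x)=\kappa x+O(x^3)$. Now put $\tau=\kappa t+\psi'(0)$ and
substitute $x=z/\tau$. Coefficient by coefficient in $z$, we obtain
$$
\xi(\tilde x)=z+O(\tau^{-2}),\qquad U(\tilde x)=O(\tau^{-2}),
$$
$$
2(1+\e x)^\delta V(\tilde x)=\pm\Bigl(1+\frac{\gamma z}{\tau}+O(\tau^{-2})\Bigr),
\qquad\gamma:=v+\frac{\delta\lambda}{\kappa}.
$$
By Lemma~\ref{DLem}(c) and multilinearity,
\begin{equation}
\label{TwoEq}
\Pi_j=\pm2^{p'}\tau^{pp'}\Bigl(D+\frac{\gamma}{\tau}\,D'+O(\tau^{-2})\Bigr).
\end{equation}
Here $D=D_{p',p}(T_\si,T_{-\si})$, and $D'$ is obtained from $D$ by replacing
the last column $z^{p-1}T_{-\si}$ with $z^pT_{-\si}$. The other first-order
terms have two equal columns.

\smallskip
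(d) {\it End of the proof.} The number of even series among the columns of $D$
is
$$
\lfloor p'/2\rfloor+\lceil p/2\rceil\quad\text{if }\si=1,\qquad\qquad
\lceil p'/2\rceil+\lfloor p/2\rfloor\quad\text{if }\si=-1.
$$
It equals $\lceil m/2\rceil$ unless $m$ is odd and $\si=(-1)^p$. Outside this
exceptional case, $D\neq0$ by Lemma~\ref{HypLem}, and $\deg\Pi_j=pp'$.

In the exceptional case the number is $\lceil m/2\rceil-1$, so $D=0$. Passing
to $D'$ replaces an odd series by an even one. The new set of exponents
$\{0,\ldots,p-2,p\}$ is again allowed in Lemma~\ref{HypLem}; note that
$p\geq2$ when it is attached to $\cosh$. Hence $D'\neq0$.

It remains to show that $\gamma\neq0$, and this follows from parity. We have
$u=1+\kappa x+u_2x^2+\cdots$ with $u_2\in\Z$ and $\kappa$ odd. So
$2\lambda=2u_2-\kappa^2$ is odd. The integer $\delta=m-2p$ is odd as well.
Therefore
$$
2\kappa\gamma=2\kappa v+\delta\cdot2\lambda
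$$
is an odd integer. By~\eqref{TwoEq}, $\deg\Pi_j=pp'-1$.

Theorem~\ref{DegThm} is proved.

\begin{rem}
For $m=1$ we have $p\leq0$, so each $\Pi_j$ is a constant, equal to $0$ or to
$\pm(\alpha-\beta)$. This recovers the theorem of~\cite{HP2} on the periodicity
and the values of $\D^{(n+2)}$.
\end{rem}

\subsection{The growth. Proof of Corollary~\ref{GrowthCor}}

(1) All the degrees are at most $\lfloor m^2/4\rfloor$. Choose $j$ with
$j+m/2\in\{0,\frac12\}$. Then $p=\lfloor m/2\rfloor$ and $\si=0$, so the bound
is attained.

\smallskip
(2) If $m=0$, then $\Pi_{-1}=0$. If $1\leq m\leq n+1$, take $j=-m$. Then $p=0$
and $\si=1$, so $\Pi_j=0$. Now let $m\geq n+2$. Consecutive points of $\cS$
differ by at most $n+1$, so $p\geq1$ for every $j$. Hence every $\Pi_j$ is
nonzero, of degree at least $m-2\geq1$.

\smallskip
(3) Let $m=2d$. If $j+d\notin\cS$, then $\D^{(n+1)}_{j+d}=0$ and $p<d$, so
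$\deg\Pi_j<d^2$. If $j+d=s_k$, then $a=b=d$. Proposition~\ref{RemProp}(d) at
$x=0$ gives $\alpha\beta_*-\beta\alpha_*=h_{k-1}$. By~\eqref{PiEq},
\eqref{LimEq} and Lemma~\ref{DLem}(e), the leading term of $\Pi_j(t)$ is
$$
(-1)^{\binom d2}H_{j+d}\,(2\kappa t)^{d^2}\prod_{i=0}^{d-1}\frac{i!}{(d+i)!}.
$$
Since $(-1)^{nt}H_{j+d}=H_{j+Nt+d}$, the formula follows.

\subsection{Recovering the series. Proof of Theorem~\ref{RecThm}}

(a) {\it Uniqueness.} Suppose that $\widetilde\Phi\neq\Phi$ has the same Hankel
sequences for $0\leq\ell\leq2n+1$. Let $K$ be the first index at which the
coefficients differ. Then $K\geq2n+2$, because $\D_1^{(\ell)}=\varphi_\ell$. As
in~\cite{OP}, we look at the determinants that have $\varphi_K$ in the lower
right corner. If $\ell+2j=K$, then
$$
\D^{(\ell)}_{j+1}(\widetilde\Phi)-\D^{(\ell)}_{j+1}(\Phi)
=(\widetilde\varphi_K-\varphi_K)\,\D_j^{(\ell)}.
$$
Write $K=2J+\e$ with $\e\in\{0,1\}$. It follows that
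$\D_{J-i}^{(\e+2i)}=0$ for $0\leq i\leq n$.

We now use the standard argument on blocks of the Pad\'e table~\cite{Gra}.
Kernel vectors of these singular matrices give polynomials $A_i$ and
$B_i\neq0$ in $q$ with
$$
\deg A_i\leq J+i+\e-2,\qquad\deg B_i\leq J-i-1,\qquad B_i\Phi-A_i=O(q^{K-1}).
$$
The polynomial $A_iB_{i+1}-A_{i+1}B_i$ is $O(q^{K-1})$ and has degree at most
$K-2$, so it is zero. Hence $(A_i,B_i)=C_i\cdot(A,B)$ for one coprime pair
$(A,B)$ and some polynomials $C_i\neq0$. With $d=\min(\deg C_0,\deg C_n)$ we get
$$
\deg A\leq J+\e-2-d,\qquad\deg B\leq J-n-1-d,\qquad B\Phi-A=O(q^{K-1-d}).
$$
Let $Z$ be the coefficient of $\Phi$ in~\eqref{FunEq}. It is a polynomial of
degree $n+1$, and
$$
qA^2+ZAB-B^2=(A-B\Phi)(qA+qB\Phi+ZB).
$$
The left-hand side is a polynomial of degree at most $K-2-2d$. The right-hand
side is $O(q^{K-1-d})$, and it is nonzero because $\Phi$ is not rational. This
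is a contradiction.

\smallskip
(b) {\it Non-uniqueness.} We return to the variable $x=1/q$ and to expansions
at infinity. For $\omega\in\Z$, put
$$
w=1+\omega x^{n-1}f\sim1,\qquad\widetilde\Phi=[n]_q+q^nf/w.
$$
Then $\widetilde\Phi\in\Z[[q]]$ and
$\widetilde\Phi=\Phi-\omega q^{2n+1}+O(q^{2n+2})$, so these series are pairwise
distinct.

Fix $0\leq\ell\leq2n$. The $\ell$-shifted Hankel determinants of $\Phi$ and
$\widetilde\Phi$ are the determinants $H_j$ of $F=x^{\ell-1}\Phi$ and
$\widetilde F=x^{\ell-1}\widetilde\Phi$. From
$F=x^{\ell-n}[n]_x+x^{\ell-n-1}f$ we obtain
$$
\widetilde F=\frac{\mathsf aF+\mathsf b}{\mathsf cF+\mathsf d},\qquad
\mathsf cF+\mathsf d=w,\qquad
\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}
=\begin{pmatrix}1+\omega x^n[n]_x&-\omega x^\ell[n]_x^2\\
\omega x^{2n-\ell}&1-\omega x^n[n]_x\end{pmatrix}.
$$
This matrix has polynomial entries and determinant $1$.

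Let $P/Q$ be a convergent of $F$, with $Q$ monic of degree $s$ and
$r=QF-P\sim hx^{-s'}$. By Lemma~\ref{GramLem}, it suffices to find a pair of
polynomials with the same data $(s,s',h)$ for $\widetilde F$. If
$s+s'\leq2n-\ell$, the pair $(P,Q)$ itself works, because
$\widetilde F-F=O(x^{\ell-2n-2})$. If $s+s'>2n-\ell$, take
$$
\widetilde P=\mathsf aP+\mathsf bQ,\qquad
\widetilde Q=\mathsf cP+\mathsf dQ=wQ-\mathsf cr.
$$
Then $\widetilde Q\sim x^s$ and
$\widetilde Q\widetilde F-\widetilde P=r/w\sim hx^{-s'}$.

Theorem~\ref{RecThm} is proved.

\section{Examples of quasi-polynomials}
\label{ExSec}

Once its degree is known, each $\Pi_j^{(\ell)}$ is determined by finitely many
values. The reciprocity law supplies the values at negative arguments. In this
section we list a few polynomials obtained in this way.

\subsection{The golden ratio}

Here $N=4$ and $\kappa=1$. The first two unbounded sequences are given by
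$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
\Pi_j^{(4)}&2t+1&2t+2&0&-2t-2\\
\Pi_j^{(5)}&(t+1)(2t+1)&-4(t+1)^2&4(t+1)^2&-(t+1)(2t+3)
\end{array}
$$
The first row is the sequence $1,2,0,-2,-3,-4,0,4,\ldots$ displayed
in~\cite{OP}. The exceptional case of Theorem~\ref{DegThm}(2) first occurs for
$\ell=7$. The sequence $\D^{(7)}$ begins with
$$
1,\ -17,\ 25,\ 38,\ -104,\ 360,\ -450,\ -425,\ 1035,\ -2331,
$$
and
$$
\Pi_0^{(7)}=\tfrac13(t+1)^3(2t+1)(10t+3)
$$
has degree $5$, whereas $\Pi_2^{(7)}$ and $\Pi_3^{(7)}$ have degree $6$. The
leading coefficient $20/3$ agrees with~\eqref{TwoEq}, where $p'=3$,
$\gamma=5/2$ and $D'=\pm1/3$.

\subsection{The silver ratio}

Here $N=12$ and $\kappa=5$. The polynomials $\Pi_0^{(5)},\ldots,\Pi_{11}^{(5)}$
are
\begin{gather*}
1,\quad-10t,\quad-10t-4,\quad10t+3,\quad10t+7,\quad-10t-6,\\
-10t-10,\quad-1,\quad10t+10,\quad0,\quad0,\quad10t+10.
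\end{gather*}
For $\ell=6$ the maximal degree is $2$, and the three exceptional classes give
$$
\Pi_1^{(6)}=2t-2,\qquad\Pi_3^{(6)}=18t+9,\qquad\Pi_5^{(6)}=2t+4.
$$
Note the isolated zero $\D_{13}^{(6)}=0$. Theorem~\ref{DegThm} shows that each
sequence $\D^{(\ell)}$ has only finitely many zeros of this kind, but it does
not locate them.

\end{document}
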